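# Sharp normal approximation and phase transitions for the edge count of a random intersection graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for asymptotic normality of the number of edges of $\mathcal G(n,m,p)$, for arbitrary $m(n)$ and $p(n)$. For large $m$ we find the exact order of the Kolmogorov and Wasserstein distances, outside an arbitrarily small window around $mp^2=2/3$. The criterion proved by Rybarczyk and Serafin for $p\le 0.1$ holds for a fixed $p$ exactly when $p<p_c=0.4785\ldots$. Above $p_c$ we exhibit Poisson, semistable and Gaussian phases. This answers their question about the range $m\asymp\log n$.

## 1. Results

Let $x_{ia}$, for $i\le n$ and $a\le m$, be independent Bernoulli$(p)$ variables, with $0<p<1$ and $q=1-p$. In $\mathcal G(n,m,p)$, vertices $i,j$ are adjacent if $x_{ia}=x_{ja}=1$ for some $a$. Let $X$ be the number of edges. The number of non-edges is
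$$Z=\binom n2-X=\sum_{i<j}I_{ij},\qquad I_{ij}=\prod_a(1-x_{ia}x_{ja}).$$
Put
$$\theta=\mathbb EI_{12}=(1-p^2)^m,\qquad M=\mathbb EI_{12}I_{13}=(q+pq^2)^m,\qquad V=n^2\theta(1-\theta).$$
Then
$$\sigma^2:=\operatorname{Var}X=\tbinom n2\theta(1-\theta)+n(n-1)(n-2)(M-\theta^2).\tag{1}$$
Let $W=(X-\mathbb EX)/\sigma$ and let $\mathcal N$ be standard normal. Write $d_K,d_W$ for the Kolmogorov and Wasserstein distances between them, and $\delta=\min(d_K,d_W)$. Constants in $\lesssim$ and $\asymp$ are absolute unless stated otherwise.

### Previous results

The best results I know are due to Rybarczyk and Serafin.

* If $m\to\infty$ and $p\le0.1$, then $W\Rightarrow\mathcal N$ if and only if $V\to\infty$, and $d_K+d_W\lesssim V^{-1/4}$. If also $mp^3\le1$, then $d_K+d_W\lesssim(1/V+1/n+1/m)^{1/2}$ [1].
* Their paper on cliques [2] gives, for edges, the bound $(1/V+1/n+1/(nmp))^{1/2}$ when $mp^3$ is at most a suitable constant.
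* For $p$ bounded away from $0$ and $1$, normality holds if $m/\log n\to0$ and fails if $m/\log n\to\infty$. The case $m\asymp\log n$ is posed as an open problem in [1].

These theorems give no lower bounds on the distances. The general bound for symmetric statistics in [3] needs a dominant linear part and is never of smaller order than $n^{-1/2}$.

### The rate

Let $B\sim\operatorname{Bin}(m,p)$, and define
$$R_1=\Big(\frac1V+\frac1{nmp}+\frac{mp^3}{n}\Big)^{1/2},\qquad R_2=\frac1\sigma+\Lambda,\qquad \Lambda=n\,\mathbb E\min\Big\{\Big(\frac{nq^B}\sigma\Big)^2,\Big(\frac{nq^B}\sigma\Big)^3\Big\}.$$
Set $R=\min(1,R_1)$ if $mp^3\le1$ and $p\le\frac12$. Otherwise set $R=\min(1,R_2)$.

**Theorem 1.** Let $n\ge2$, $m\ge1$ and $0<p<1$.

(a) $d_K+d_W\lesssim R$.

(b) $R\lesssim\delta+n^{-1/2}$.

(c) For each $\varepsilon>0$ there are $m_0$ and $c_\varepsilon>0$ such that $\delta\ge c_\varepsilon R$ whenever $m\ge m_0$ and $|mp^2-\frac23|\ge\varepsilon$.

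Thus both distances have exact order $R$ in case (c). For example:

| Parameters | Bound from [1, 2] | Exact order |
|---|---|---|
| $m=n,\ p=n^{-1/2}$ | $n^{-1/2}$ | $n^{-3/4}$ |
| $m=n^2,\ p=1/n$ | $n^{-1/2}$ | $n^{-1}$ |
| $mp^3=2,\ \theta\asymp1/n$ | $n^{-1/4}$ | $n^{-1/2}$ |

Near $mp^2=2/3$ the leading term of the third cumulant vanishes, and the restriction in (c) cannot be dropped (Remark 7). In that window, and for bounded $m$, Theorem 1 determines the order only up to an additive $n^{-1/2}$.

### The criterion

Let $p_u=pq^u/(q+pq^u)$ and $H(y)=y\log\frac yp+(1-y)\log\frac{1-y}q$. Define
$$\alpha=-\tfrac12\log(1-p^2),\qquad \beta=\log\frac{1+p}{1+pq},\qquad\gamma=H(p_2).$$

**Theorem 2.** Let $n\to\infty$, with $m(n)$ and $p(n)$ arbitrary. Then $W\Rightarrow\mathcal N$ if and only if $V\to\infty$ and, for every $A>0$,
$$\max\Big\{\beta m-\log n,\ \ \log n-\gamma m-2|\log q|\min\big(mp_2,A\sqrt{mp_2}\big)\Big\}\to\infty.\tag{2}$$

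Let $p_c=0.4785\ldots$ be the unique root in $(0,1)$ of
$$(1+pq)\log(1+p)+(1-pq)\log q=0.$$

**Corollary 3.**

(a) If $\limsup p<p_c$, then $W\Rightarrow\mathcal N$ if and only if $V\to\infty$.

(b) For fixed $p$, $W\Rightarrow\mathcal N$ if and only if
$$\log n-\alpha m\to\infty\quad\text{and}\quad\max\Big\{\beta m-\log n,\ \frac{\log n-\gamma m}{\sqrt m}\Big\}\to\infty.$$

(c) For every fixed $p\ge p_c$ there is a sequence $m\to\infty$ with $V\to\infty$ and $W\not\Rightarrow\mathcal N$.

For $p_c<p<1/\sqrt2$ we have $\alpha<\beta<\gamma$. As $m/\log n$ increases, normality is then lost at $1/\gamma$, regained at $1/\beta$, and lost again at $1/\alpha$. For $p=\frac12$ these values are approximately $5.19$, $5.48$ and $6.95$.

### Limit laws above $p_c$

Put $y_0=\log(1-p^2)/(2\log q)$ and $\tau=H(y_0)$.

**Theorem 4.** Fix $p>p_c$. Then $\max(\alpha,\beta)<\tau<\gamma$. Suppose $n\to\infty$ and $(\log n)/m\to t$.

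(a) If $t<\tau$, then $d_{TV}(Z,\operatorname{Poisson}(\mathbb EZ))\to0$.

(b) If $\tau<t<\gamma$, define $u\in(1,2)$ by $H(p_u)=t$, and let $k_n=\min\{k:n\mathbb P(B=k)\ge1\}$. The sequence $c_n=n\mathbb P(B=k_n)$ is bounded. Along any subsequence with $c_n\to c$,
$$\frac{Z-\mathbb EZ}{nq^{k_n}}\Rightarrow\sum_{j\in\mathbb Z}q^j(\Pi_j-\mathbb E\Pi_j),$$
where the $\Pi_j$ are independent Poisson variables with means $cq^{-uj}$.

The limit in (b) is semistable of index $u<2$, so no affine normalization gives a normal limit there. For $t>\gamma$, Corollary 3 gives $W\Rightarrow\mathcal N$.

**Methods and credit.** Section 3 applies Stein's method to the individual bits $x_{ia}$, which is what allows rates below $n^{-1/2}$. It uses a monotonicity device from [5, 6]. Section 4 uses the local expansion of [7] and a randomized concentration argument in the style of [8]. Theorem 1(b) is analogous to the reversed Berry–Esseen inequality for independent sums [9]. For independent sums of random products, such as the linear part of $Z$, the threshold $\gamma$ and semistable limits are known [10, 11].

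## 2. Preliminaries

Write $\mathcal S(f)=\mathbb E[Wf(W)-f'(W)]$. We use the following standard facts [4, Lemmas 2.3 and 2.4].

* $d_W$ is at most the supremum of $|\mathcal S(f)|$ over $f$ with $|f'|\le1$ and $|f''|\le2$.
* $d_K=\sup_z|\mathcal S(f_z)|$, where $f_z'(w)=wf_z(w)+\mathbf 1_{w\le z}-\Phi(z)$. The functions $f_z$, $f_z'$ and $wf_z(w)$ are bounded in absolute value by $1$, and $wf_z(w)$ is increasing.

For smooth $h$ we have $|\mathbb Eh(W)-\mathbb Eh(\mathcal N)|\le\delta\max(\|h'\|_1,\|h'\|_\infty)$. In particular,
$$|\mathcal S(f)|\le C_f\,\delta\quad\text{for each Schwartz function }f.\tag{3}$$
Since $W$ lives on a lattice of span $1/\sigma$,
$$\delta\gtrsim\min(1,1/\sigma).\tag{4}$$
For $d_K$, use an interval in $[-1,1]$ free of lattice points. For $d_W$, test against the distance to the lattice.

By (4), Theorem 1 is trivial for $n<6$, so assume $n\ge6$. Finally,
$$r:=\frac M{\theta^2}=\Big(1+\frac{p^3}{q(1+p)^2}\Big)^m\ge1+\frac{mp^3}2.\tag{5}$$

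## 3. Bounded $mp^3$

In this section $p\le\frac12$ and $mp^3\le K$, and constants may depend on $K$.

**Proposition 5.** We have $d_K+d_W\lesssim R_1$. For each $\varepsilon>0$ there are $p_0,c>0$, depending on $\varepsilon$ and $K$, such that $\delta\ge c\min(1,R_1)$ if $p\le p_0$ and $|mp^2-\frac23|\ge\varepsilon$.

Put $s=mp^2$ and $\lambda=np\theta(1+s)$. Since $1-\theta\asymp s/(1+s)$ and $r-1\asymp mp^3$,
$$V\lambda\asymp n^3\theta^2mp^3,\qquad V\lambda^2\asymp n^4\theta^3mp^4(1+s),\qquad V\lambda^3\asymp n^5\theta^4mp^5(1+s)^2,\tag{6}$$
$$\sigma^2\asymp V(1+\lambda),\qquad R_1\asymp\sqrt{(1+\lambda)/V}\asymp(1+\lambda)/\sigma.\tag{7}$$
Two distinct pairs cover at least three vertices. So for a set $F$ of at most four pairs, inclusion–exclusion gives
$$\mathbb E\prod_{ij\in F}(1-x_{ia}x_{ja})=(1-p^2)^{|F|}e^{O(p^3)}.\tag{8}$$

### A Stein inequality

Let $I_{ij}^{<a}$ and $I_{ij}^{\ne a}$ denote the product defining $I_{ij}$, restricted to attributes $b<a$ and $b\neq a$ respectively. Put $w_a=(1-p^2)^{m-a}$, so that $\sum_aw_ap^2=1-\theta$. Telescoping gives
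$$\theta-I_{ij}=\sum_aw_aI_{ij}^{<a}(x_{ia}x_{ja}-p^2).$$
Since $xy-p^2=(x-p)\frac{y+p}2+(y-p)\frac{x+p}2$, we get
$$X-\mathbb EX=\sum_{i,a}(x_{ia}-p)u_{ia},\qquad u_{ia}=w_a\sum_{j\ne i}\frac{x_{ja}+p}2I_{ij}^{<a}.$$
Switching $x_{ia}$ from $0$ to $1$ increases $X$ by $h_{ia}=\sum_{k\ne i}x_{ka}I_{ik}^{\ne a}$. Both $u_{ia}$ and $h_{ia}$ are nonnegative and do not depend on $x_{ia}$. Define
$$T_0=\sum_{i,a}p\,u_{ia}h_{ia},\qquad T_1=\sum_{i,a}x_{ia}u_{ia}h_{ia}.$$
Let $W_{ia}^1,W_{ia}^0$ be the values of $W$ with $x_{ia}$ set to $1,0$. Then
$$\mathbb EWf(W)=\frac{pq}\sigma\sum_{i,a}\mathbb E\,u_{ia}\big(f(W_{ia}^1)-f(W_{ia}^0)\big).$$
Taking $f(w)=w$ shows that $q\,\mathbb ET_0=q\,\mathbb ET_1=\sigma^2$.

Suppose $|f'(y)-f'(x)|\le G(y)-G(x)$ for all $x<y$. Replacing each difference of $f$ above by $h_{ia}f'(W)/\sigma$ costs at most
$$\frac{pq}{\sigma^2}\sum_{i,a}\mathbb E\,u_{ia}h_{ia}\big(G(W_{ia}^1)-G(W_{ia}^0)\big)=\sigma^{-2}\,\mathbb E(T_1-T_0)G(W).$$
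By Cauchy–Schwarz,
$$|\mathcal S(f)|\lesssim\sigma^{-2}(\operatorname{Var}T_0+\operatorname{Var}T_1)^{1/2}\big(\|f'(W)\|_2+\|G(W)\|_2\big).\tag{9}$$

**Lemma 6.** $\operatorname{Var}T_0+\operatorname{Var}T_1\lesssim V(1+\lambda)^3$.

*Proof.* Each of $T_0,T_1$ is a sum, over $a$, $i$ and $j,k\ne i$, of terms
$$\xi=w_a\,y_{ia}\,\frac{x_{ja}+p}2\,x_{ka}\,I_{ij}^{<a}I_{ik}^{\ne a},$$
with $y_{ia}=p$ or $y_{ia}=x_{ia}$ respectively. Call $a$ the marked attribute. A term involves $\ell=2$ vertices if $j=k$, and $\ell=3$ otherwise. It suffices to bound the variance separately for each $\ell$. Put $\omega_a=w_a$ if $\ell=2$, and $\omega_a=1$ if $\ell=3$.

Consider two terms $\xi,\xi'$ with the same $\ell$, with marked attributes $a,b$, and with $v$ vertices in total. They are independent unless $v\le2\ell-1$. In that case their pairs form a connected graph, so there are at least $v-1$ distinct pairs. We claim that
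$$\mathbb E\xi\xi'\lesssim\omega_a\omega_b\theta^{v-1}\cdot\begin{cases}p^v,&a=b,\\ p^{2\ell},&a\ne b.\end{cases}\tag{10}$$

The expectation factorizes over attributes. The marked factor of a term is at most a product, over its vertices, of independent $[0,1]$-valued variables with mean $p$. This gives the powers of $p$.

By (8), up to an overall factor $e^{O(K)}$, each attribute outside $\{a,b\}$ contributes $1-p^2$ for each distinct pair occurring at that attribute. A pair $ik$ occurs at all these attributes, so it contributes $O(\theta)$. A pair $ij$ with $j\neq k$ occurs at those preceding the marked attribute of its term. It contributes $O(\theta)$ after multiplication by that term's weight $w_a$ or $w_b$. This proves (10).

If $a\ne b$ and $v=2\ell-1$, we have the stronger bound
$$|\operatorname{Cov}(\xi,\xi')|\lesssim(p+mp^3)\,\omega_a\omega_b\theta^{v-1}p^{2\ell}.\tag{11}$$
To see this, let $\xi_c,\xi'_c$ be the factors at attribute $c$. The two terms share no pair. So for $c\notin\{a,b\}$, (8) gives $\mathbb E\xi_c\xi'_c=\mathbb E\xi_c\,\mathbb E\xi'_c\,e^{O(p^3)}$.

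Next, $\xi'_a=1$ unless one of the at most two vertices of $\xi'$ outside $\xi$ has attribute $a$. That event is independent of $\xi_a$. Hence $\mathbb E\xi_a\xi'_a/\mathbb E\xi_a$ and $\mathbb E\xi'_a$ both lie in $[q^2,1]$. The symmetric statement holds at $b$. Therefore $\mathbb E\xi\xi'=\mathbb E\xi\,\mathbb E\xi'\,e^{O(p+mp^3)}$, and (11) follows from (10).

Now sum over the $O(n^v)$ choices of vertices and over $a,b$. Use (11) where it applies, and $\operatorname{Cov}(\xi,\xi')\le\mathbb E\xi\xi'$ elsewhere. By (6) and $1-\theta\le mp^2$, the contributions are as follows.

| $(\ell,v)$ | Contribution, up to a constant | Bound |
|---|---|---|
| $(2,2)$ | $n^2\theta[(1-\theta)+(1-\theta)^2]$ | $O(V)$ |
| $(2,3)$ | $n^3\theta^2[mp^3+(1-\theta)^2(p+mp^3)]$ | $O(V\lambda)$ |
| $(3,3)$ | $n^3\theta^2[mp^3+m^2p^6]$ | $O(V\lambda)$ |
| $(3,4)$ | $n^4\theta^3[mp^4+m^2p^6]$ | $O(V\lambda^2)$ |
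| $(3,5)$ | $n^5\theta^4[mp^5+m^2p^6(p+mp^3)]$ | $O(V\lambda^3)$ |

This proves the lemma. ∎

Combining (7), (9) and Lemma 6 gives
$$|\mathcal S(f)|\lesssim R_1\big(\|f'(W)\|_2+\|G(W)\|_2\big).\tag{12}$$
Take $G(w)=2w$ for $d_W$, and $G(w)=wf_z(w)+\mathbf 1_{w>z}$ for $d_K$. This proves the upper bound in Proposition 5.

### The lower bound

Expand $\mathbb E(Z-\mathbb EZ)^3$ over ordered triples of pairs. Disconnected triples contribute zero. Triples with a repeated pair contribute $O(\sigma^2)$, since $\mathbb E(I_e-\theta)^2(I_g-\theta)=(1-2\theta)\operatorname{Cov}(I_e,I_g)$. By (8), triangles contribute $O(n^3\theta^3mp^3)=O(\sigma^2)$.

Write $(n)_4=n(n-1)(n-2)(n-3)$. There remain $(n)_4$ ordered stars and $3(n)_4$ ordered paths. The expected products of their indicators are $M_3=(q+pq^3)^m$ and $P=(q^2(1+2p))^m$. The corresponding centred moments are $M_3-3\theta M+2\theta^3$ and $P-2\theta M+\theta^3$. Thus
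$$\mathbb E(Z-\mathbb EZ)^3=(n)_4\Gamma+O(\sigma^2),\qquad\Gamma=M_3+3P-9\theta M+5\theta^3.$$
Taylor expansion of the logarithms shows that both $M_3/(r^3\theta^3)$ and $P/(r^2\theta^3)$ equal $\exp(-mp^4+O(mp^5))$. Since $mp^4\le Kp$,
$$\frac\Gamma{\theta^3mp^4}=\frac{(r-1)^2(r+5)}{mp^4}-r^2(r+3)(1+O(p)).\tag{13}$$
By (5), the right side is at least $\frac32s-O(1)$. For bounded $s$ it equals $6s-4+O(p)$.

Let constants now depend also on $\varepsilon$. For small $p$ and $|s-\frac23|\ge\varepsilon$, it follows that $(n)_4|\Gamma|\gtrsim V\lambda^2$. By (7), there is $\lambda_0$ such that $|\mathbb EW^3|\gtrsim R_1$ when $\lambda\ge\lambda_0$. For $\lambda<\lambda_0$ the proposition follows from (4) and (7), so assume $\lambda\ge\lambda_0$.

Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Write $w^2=f_1+f_2$, where $f_1(w)=w^2\chi(w/A)$. Then $\mathbb EW^3=\mathcal S(f_1)+\mathcal S(f_2)$.

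With $G(w)=\int_0^w|f_2''|$, we have $|f_2'(w)|+|G(w)|\lesssim|w|\mathbf 1_{|w|>A}$, uniformly in $A$. Also
$$\mathbb E[W^2;|W|>A]\le1-\mathbb EW^2\chi(2W/A)\le\mathbb E[\mathcal N^2;|\mathcal N|>A/2]+C_A\delta.$$
Apply (3) to $f_1$ and (12) to $f_2$:
$$R_1\lesssim C_A\delta+R_1\big(\mathbb E[\mathcal N^2;|\mathcal N|>A/2]+C_A\delta\big)^{1/2}.$$
Take $A$ to be a large constant. Then either $\delta\gtrsim1$ or $\delta\gtrsim R_1$. This proves Proposition 5. ∎

**Remark 7.** Fix a large $m$ and an irrational $p$. Then $q^B$ is non-lattice. For a fixed bounded kernel with non-lattice first projection, the one-term Edgeworth expansion of a $U$-statistic holds with uniform remainder $o(n^{-1/2})$ [12]. Here it gives
$$\sqrt n\,d_K\to\frac{|\Gamma|}{6\sqrt{2\pi}\,(M-\theta^2)^{3/2}}.$$
By (13), $\Gamma$ has a zero with $\frac12<mp^2<1$. Taking $p$ close to this zero makes $\lim_n d_K/R$ arbitrarily small. So Theorem 1(c) is false without a restriction on $mp^2$.

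## 4. A two-sided bound for indicator kernels

This section treats a more general model. Let $x_1,\dots,x_n$ be i.i.d., and let $I_{ij}=\rho(x_i,x_j)$ for a symmetric $\{0,1\}$-valued kernel $\rho$. Put $Z=\sum_{i<j}I_{ij}$, $\theta=\mathbb EI_{12}>0$, $M=\mathbb EI_{12}I_{13}$ and $r=M/\theta^2$. Formula (1) still gives $\sigma^2=\operatorname{Var}Z$.

Take $W=(Z-\mathbb EZ)/\sigma$; the change of sign does not affect the distances. Define
$$d_i=n\,\mathbb E[I_{ij}\mid x_i],\qquad\kappa(y)=\min(1,y/\sigma),\qquad\Lambda=\frac n{\sigma^2}\mathbb E\,d_1^2\kappa(d_1),\qquad R_2=\frac1\sigma+\Lambda.$$
In $\mathcal G(n,m,p)$, $d_i$ has the law of $nq^B$, so this agrees with Section 1.

**Proposition 8.** If $r\ge17/16$, then $d_K+d_W\lesssim R_2$ and $\min(1,R_2)\lesssim\delta+n^{-1/2}$. There is an absolute constant $r_0$ such that $\min(1,R_2)\lesssim\delta$ if $r\ge r_0$.

### Moment estimates

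Since $M\le\theta$, we have $\theta\le1/r\le16/17$. So (1) gives
$$\sigma^2\asymp n^2\theta+n^3M=n\,\mathbb E(d_1+d_1^2),\qquad\Lambda\lesssim1.$$
Moreover,
$$n\theta/\sigma\lesssim(nr)^{-1/2},\qquad n\theta/\sigma\lesssim1/\sigma+r^{-1/2}\Lambda.\tag{14}$$
The first bound follows from $\sigma^2\gtrsim n^3r\theta^2$. For the second, we may assume $n\theta\ge1$, so that $\sigma^2\asymp n\mathbb Ed_1^2$. At least half of $\mathbb Ed_1^2=rn^2\theta^2$ comes from the event $d_1\ge rn\theta/2$. Hence $\Lambda\gtrsim\min(1,rn\theta/\sigma)\gtrsim\sqrt r\,n\theta/\sigma$, using the first bound.

Below, $\sum_{e,g}$ runs over ordered pairs of intersecting two-element sets, including $e=g$. We write $S=e\cup g$ and $d_S=\sum_{i\in S}d_i$. Then
$$\sum_{e,g}\mathbb E(I_e+\theta)I_g\lesssim\sigma^2,\qquad\sum_{e,g}\mathbb E(I_e+\theta)I_g\,\kappa(1+d_S)\lesssim\sigma^2R_2.\tag{15}$$
The first bound is immediate. For the second, $\mathbb EI_{12}d_1=nM$ gives
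$$\sum_e\mathbb EI_e(1+d_e)+\theta\sum_{e,g}\mathbb EI_g(1+d_S)\lesssim\sigma^2(1+n\theta).\tag{16}$$
By (14), this handles all terms except $I_eI_g$ with $e\ne g$. For those, use subadditivity of $\kappa$ together with $n^3M\kappa(1)\lesssim\sigma$, the identity $n^3\mathbb EI_{12}I_{13}\kappa(d_1)=\sigma^2\Lambda$, and
$$n^3\mathbb EI_{12}I_{13}\kappa(d_2)=n^2\mathbb EI_{12}d_1\kappa(d_2)\le n^2\mathbb EI_{12}\big(d_1\kappa(d_1)+d_2\kappa(d_2)\big)=2\sigma^2\Lambda.$$

### A concentration inequality

**Lemma 9.** Let $n-3\le n'\le n$. Put $Z'=\sum_{i<j\le n'}I_{ij}$ and $Y=\sum_{i\le n'}\phi(x_i)$, where $0\le\phi\le3$. For every real $b$,
$$\mathbb P(|Z'-b|\le3+Y)\lesssim R_2+\mathbb EY/\sigma.$$

*Proof.* Let $Z'_i,Y_i$ be the values obtained by replacing $x_i$ with an independent copy $x_i'$. Put $\eta_i=Z'-Z'_i$. For a large absolute constant $A$, set
$$L=A\sigma R_2\ge1,\qquad Q=\sum_i|\eta_i|\min(|\eta_i|,L).$$
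We may assume $L\le\sigma$, since otherwise the claim is trivial.

*The mean of $Q$.* The Efron–Stein inequality gives $\sum_i\mathbb E\eta_i^2\ge2\operatorname{Var}Z'\gtrsim\sigma^2$. Given $x_1$, the degree $D=\sum_{1<k\le n'}I_{1k}$ is binomial with mean at most $d_1$. Its second and third moments give
$$n\mathbb ED^2\lesssim\sigma^2,\qquad n\mathbb ED^2\kappa(D)\lesssim n\mathbb E(d_1+d_1^2)\kappa(1+d_1)\lesssim\sigma^2R_2.$$
Each $|\eta_i|$ is at most the maximum of two variables distributed as $D$. Hence $\sum_i\mathbb E\eta_i^2\lesssim\sigma^2$ and
$$\sum_i\mathbb E[\eta_i^2;|\eta_i|>L]\le\frac\sigma L\sum_i\mathbb E\eta_i^2\kappa(|\eta_i|)\lesssim\frac{\sigma^2}A.$$
So we can fix $A$ such that $\mathbb EQ\gtrsim\sigma^2$.

*The variance of $Q$.* The function $\eta\mapsto|\eta|\min(|\eta|,L)$ is $2L$-Lipschitz. Resample one pair $(x_j,x_j')$. The sum of the absolute changes in all the $\eta_i$ is at most a sum of eight variables distributed as $D$. By Efron–Stein, $\operatorname{Var}Q\lesssim L^2\sigma^2$. Therefore
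$$\mathbb P(Q<\mathbb EQ/2)\lesssim R_2^2\le R_2.$$

*Exchangeability.* Let $\psi(z,y)$ be $z-b$ clipped to the interval $[-(3+y+L),\,3+y+L]$. It is nondecreasing in $z$ and $1$-Lipschitz in $y$. Let $\mathcal E=\{|Z'-b|\le3+Y\}$. Exchanging $x_i$ and $x_i'$ gives
$$2\,\mathbb E\Big[\psi(Z',Y)\sum_i\eta_i\Big]=\sum_i\mathbb E\,\eta_i\big(\psi(Z',Y)-\psi(Z'_i,Y_i)\big)\ge\mathbb E[Q;\mathcal E]-\sum_i\mathbb E|\eta_i||Y-Y_i|.$$
The last sum is $O(\sigma\sqrt{\mathbb EY})$ by Cauchy–Schwarz.

Given $x_1,\dots,x_{n'}$, the mean of $\sum_i\eta_i$ is the first Hoeffding component of $Z'$ plus twice the second. Its $L^2$ norm is at most $2\sigma$. Also $\|\psi(Z',Y)\|_2\lesssim L+\mathbb EY$. Thus $\mathbb E[Q;\mathcal E]\lesssim\sigma(L+\mathbb EY)$. The lemma follows from
$$\mathbb P(\mathcal E)\le\mathbb P(Q<\mathbb EQ/2)+2\,\mathbb E[Q;\mathcal E]/\mathbb EQ.\qquad∎$$

### The upper bound

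For a vertex set $S$, let $Y_S=\sum_{g\cap S\ne\emptyset}I_g$ and $W_S=W-Y_S/\sigma$. Then $W_S$ is independent of $x_S=(x_i)_{i\in S}$. For $|S|\le3$, we have $\mathbb E|W-W_S|\le3n\theta/\sigma$ and $\operatorname{Var}W_S\le1$, so $\|W_S\|_2\lesssim1$.

Let $U$ be an independent uniform variable on $[0,1]$. We have
$$\mathbb EWf(W)=\frac1\sigma\sum_e\mathbb E(I_e-\theta)\big(f(W)-f(W_e)\big),\qquad\sum_{e,g}\operatorname{Cov}(I_e,I_g)=\sigma^2.$$
With $S=e\cup g$, these give
$$\begin{aligned}\sigma^2\mathcal S(f)={}&\sum_{e,g}\mathbb E\,(I_e-\theta)I_g\big[f'(W_e+UY_e/\sigma)-f'(W_S)\big]\\&+\sum_{e,g}\operatorname{Cov}(I_e,I_g)\,\mathbb E\big[f'(W_S)-f'(W)\big].\end{aligned}\tag{17}$$
All the covariances are nonnegative. Both brackets are bounded in absolute value by the oscillation $O_S$ of $f'$ on $[W_S,W]$.

For either class of Stein solutions in Section 2, $O_S\le2$ and
$$O_S\lesssim(1+|W_S|)Y_S/\sigma+\mathbf 1\{W_S\le z\le W\},$$
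where the indicator is needed only for $f_z$.

Condition on $x_S$. Then $Y_S\le3+Y$, where $Y=\sum_{k\notin S}\sum_{i\in S}I_{ik}$ has the form required in Lemma 9 and has mean at most $d_S$. Cauchy–Schwarz and Lemma 9 give
$$\mathbb E[O_S\mid x_S]\lesssim R_2+\kappa(1+d_S).$$
Now (14), (15) and (17) give $|\mathcal S(f)|\lesssim R_2$.

### The lower bounds

By (4) we may assume $\sigma\ge1$, and then $1/\sigma\lesssim\delta$. By (14), both lower bounds follow from
$$\Lambda\lesssim\delta+(1+n\theta)/\sigma.\tag{18}$$
Since $\Lambda\lesssim1$, we may assume that the right side is below a small absolute constant.

Take $f(w)=(w+1)e^{-(w+1)^2/2}$. A Gaussian integral gives
$$F(y):=\mathbb Ef'(\mathcal N+y)=2^{-3/2}\big(1-(y+1)^2/2\big)e^{-(y+1)^2/4}.$$
Here $F(0)>0$, $F'<0$ on $[0,1]$, and $F<0$ on $[1,\infty)$. Hence
$$F(0)-F(y)\gtrsim\min(1,y)\qquad(y\ge0).\tag{19}$$
Since $f''$ is bounded, (16) and (17) give, with $S=\{1,2,3\}$,
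$$-\mathcal S(f)=\frac{n(n-1)(n-2)}{\sigma^2}\,\mathbb E\,I_{12}I_{13}\big[f'(W_S)-f'(W_S+J)\big]+O\Big(\frac{1+n\theta}\sigma\Big),\tag{20}$$
where
$$\sigma J=D_3+U(D_1+D_2+I_{12}+I_{13}+I_{23}),\qquad D_i=\sum_{k\notin S}I_{ik}.$$
Condition on $(x_S,U)$ with $I_{12}I_{13}=1$, and write $\mathbb E_*$ for the conditional expectation. Put $y=\mathbb E_*J>0$. The $D_i$ are conditionally binomial, so
$$y\ge Ud_1/(2\sigma),\qquad\mathbb E_*(J-y)^2\le3y/\sigma.$$

We first replace $J$ by $y$. For every real $w$,
$$|f'(w+J)-f'(w+y)|\lesssim(1+|w|)\min(1,y)\,|J/y-1|.$$
If $J<y/2$, this holds because the left side is $O(\min(1,y))$. If $J\ge y/2$, use the mean value theorem: for $v\ge y/2$ we have $y\le2|w+v|+2|w|$, and so $y|f''(w+v)|\lesssim\min(y,1+|w|)$.

By Cauchy–Schwarz, the replacement therefore changes the conditional expectation by $O(\sqrt{\min(1,y)/\sigma})$.

Next, the function $w\mapsto f'(w)-f'(w+y)$ has Lipschitz constant and total variation $O(\min(1,y))$. So replacing $W_S$ by $\mathcal N$ costs $O(\min(1,y)(\delta+n\theta/\sigma))$.

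By (19), the smallness assumption and the AM–GM inequality,
$$\mathbb E_*\big[f'(W_S)-f'(W_S+J)\big]\ge c\min(1,y)-C/\sigma\ge\tfrac c2U\kappa(d_1)-C/\sigma.$$
Substituting in (20) gives $-\mathcal S(f)\ge c'\Lambda-C'(1+n\theta)/\sigma$. With (3), this proves (18) and Proposition 8. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 3

Call the range $mp^3\le1$, $p\le\frac12$ *range I*, and its complement *range II*. In range II we have $mp^3\ge\frac18$, so $r\ge17/16$ by (5).

**Proof of Theorem 1.** Part (a) follows from Propositions 5 and 8.

For (b), range II is covered by Proposition 8. In range I, apply Proposition 5 with $K=1$ and $\varepsilon=\frac16$. If its lower bound does not apply, then $mp^2\asymp1$. In that case $V\asymp n^2$ and $mp\gtrsim1$, so $R_1\lesssim n^{-1/2}$.

For (c), fix $K\ge1$ with $1+K/2\ge r_0$. If $mp^3>K$, use (5) and Proposition 8. If $mp^3\le K$ and $m$ is large, then $p$ is small, and Proposition 5 gives $\delta\ge c\min(1,R_1)$. It remains to compare the two rates when $1<mp^3\le K$. There $M_3\lesssim\theta^3$, $\sigma^2\gtrsim n^3\theta^2$ and $\lambda\ge n\theta$. Hence
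$$R_2\le\frac1\sigma+\frac{n^4M_3}{\sigma^3}\lesssim\frac{1+n\theta}\sigma\lesssim R_1.\qquad∎$$

The function $\Psi(u)=\log(q+pq^u)$ is strictly convex. It satisfies $\Psi'(u)=p_u\log q$ and $H(p_u)=u\Psi'(u)-\Psi(u)$. Thus
$$\alpha=-\Psi(1)/2,\qquad\beta=\Psi(1)-\Psi(2),\qquad\gamma=2\Psi'(2)-\Psi(2).\tag{21}$$
As $p\to0$, we have $\beta\sim p^2$ and $\gamma\sim2p^3$.

**Proof of Theorem 2.** By Theorem 1(a) and (b), $W\Rightarrow\mathcal N$ if and only if $R\to0$. We may pass to subsequences throughout.

In range I, $R\to0$ if and only if $V\to\infty$, because $(nmp)^2\ge n^2mp^2\ge V$. Condition (2) holds automatically, since $\gamma m$ and $|\log q|\sqrt{mp_2}$ are bounded.

In range II, $V\asymp\mathbb EZ$. Normality forces $\sigma\to\infty$ by (4). Since $Z\ge0$, it also forces $\mathbb EZ/\sigma\to\infty$. So $V\to\infty$ is necessary, as already shown in [1]. Assume it holds. Then $\sigma\to\infty$, and we must show that $\Lambda\to0$ is equivalent to (2).

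Tilting the law of $B$ by $q^{2B}$ gives
$$\Lambda=\frac{n^3M}{\sigma^2}\,\mathbb E\min(1,nq^{B^*}/\sigma),\qquad B^*\sim\operatorname{Bin}(m,p_2).$$
Note that $nM/\theta=ne^{-\beta m}$. If this tends to zero, then $\Lambda\to0$ and (2) holds.

If instead it is bounded away from zero, then $\sigma^2\asymp n^3M$, and the first entry in (2) is bounded above. In this case $\Lambda\to0$ exactly when
$$\log(nMq^{-2B^*})=\log n-\gamma m-2|\log q|(mp_2-B^*)\to\infty\quad\text{in probability}.\tag{22}$$
Let $k_A=(mp_2-A\sqrt{mp_2})_+$. The second entry in (2) is the expression in (22) with $k_A$ in place of $B^*$. Chebyshev's inequality gives $\mathbb P(B^*<k_A)\le A^{-2}$, so (2) implies (22).

Conversely, $\liminf\mathbb P(B^*\le k_A)>0$ for every $A$. Indeed, $p_2\le\frac15$, so this follows from the binomial central limit theorem if $mp_2\to\infty$. If $mp_2$ is bounded, it follows from $\mathbb P(B^*=0)\ge e^{-2mp_2}$. So (22) implies (2). ∎

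**Proof of Corollary 3.** Direct calculation gives
$$(1+pq)(\beta-\gamma)=(1+pq)\log(1+p)+(1-pq)\log q=\log(1-p^2)+2pq\operatorname{artanh}p.$$
Divided by $p^2$, this equals
$$-\sum_{k\ge1}\frac{p^{2k-2}}k+\frac2{1+p}\Big(1-\sum_{k\ge1}\frac{2p^{2k}}{4k^2-1}\Big).$$
The bracket is positive, so the expression decreases strictly from $1$ to $-\infty$. Thus $p_c$ is unique, and $\beta>\gamma$ exactly when $p<p_c$.

(a) Eventually $\gamma\le(1-c)\beta$ for some $c>0$. Consider a subsequence on which $\beta m-\log n$ is bounded above. There $\log n-\gamma m\ge c\log n-O(1)$, while
$$|\log q|\sqrt{mp_2}=O(\sqrt{mp^3})=O(\sqrt{\log n}).$$
So (2) always holds.

(b) For fixed $p$, $V\to\infty$ is equivalent to $\log n-\alpha m\to\infty$. On subsequences with $m$ bounded, both (2) and the second stated condition hold. When $m\to\infty$, the minimum in (2) is eventually $A\sqrt{mp_2}$, and the equivalence follows because $A$ is arbitrary.

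(c) Strict convexity gives $\Psi'(2)>\Psi(2)-\Psi(1)$. By (21) this says $\beta+\gamma>2\alpha$. For $p\ge p_c$ we therefore have $\gamma\ge\beta$ and $\gamma>\alpha$. Take $m=\lfloor(\log n)/\gamma\rfloor$ in (b). ∎

The ordering $\alpha<\beta$ for $p<1/\sqrt2$, stated in Section 1, follows from $(1+p)^2(1-p^2)-(1+pq)^2=p^2(1-2p^2)$.

## 6. Proof of Theorem 4

We have
$$2(y_0-p_2)|\log q|=\gamma-\beta>0,\qquad2(p_1-y_0)|\log q|=\frac{(1+p)\log(1+p)+q\log q}{1+p}>0.$$
So $p_2<y_0<p_1<p$. Since $H$ decreases on $(0,p)$, we get $\tau<\gamma$. Also $\tau=\sup_u(uy_0\log q-\Psi(u))$, with a unique maximizer lying in $(1,2)$. Evaluating at $u=1$ and $u=2$ gives $\tau>\alpha$ and $\tau>\beta$.

Below we write $B_i=\sum_ax_{ia}$ and use $\theta=q^{2y_0m}$.

**(a)** Choose $y=p_u\in(y_0,p_1)$ with $H(y)>t$. Then $1<u<2$ and $\varepsilon_n:=ne^{-mH(y)}\to0$. From $\mathbb Eq^{uB}=q^{uym}e^{-mH(y)}$ and $q^{ym}\le\sqrt\theta$ we obtain
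$$\mathbb P(B<ym)\le\frac{\varepsilon_n}n,\qquad\mathbb E[q^B;B<ym]\le\frac{\varepsilon_n\sqrt\theta}n,\qquad\mathbb E[q^{2B};B\ge ym]\le\frac{\varepsilon_n\theta}n.$$
Let $\tilde I_{ij}=I_{ij}\mathbf 1\{B_i,B_j\ge ym\}$ and $\tilde Z=\sum_{i<j}\tilde I_{ij}$. Put $\mu=\mathbb EZ$ and $\tilde\mu=\mathbb E\tilde Z$. The three estimates give
$$\mathbb P(Z\ne\tilde Z)\le\varepsilon_n,\qquad0\le\mu-\tilde\mu\lesssim\varepsilon_n\sqrt\mu,\qquad n^3(\mathbb E\tilde I_{12})^2\le n^3\mathbb E\tilde I_{12}\tilde I_{13}\lesssim\varepsilon_n\mu.$$
The Chen–Stein bound for locally dependent indicators [13] gives
$$d_{TV}(\tilde Z,\operatorname{Poisson}(\tilde\mu))\le\min(1,1/\tilde\mu)\Big(\sum_{e,g}\mathbb E\tilde I_e\,\mathbb E\tilde I_g+\sum_{e,g:\,e\ne g}\mathbb E\tilde I_e\tilde I_g\Big)\lesssim\varepsilon_n,$$
where the sums again run over intersecting pairs. Finally, the total variation distance between the two Poisson laws is at most $\sqrt\mu-\sqrt{\tilde\mu}\lesssim\varepsilon_n$.

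**(b)** Now $p_u\in(p_2,y_0)$. Stirling's formula gives $k_n/m\to p_u$. The Hoeffding decomposition is
$$Z-\mathbb EZ=(n-1)\sum_i(q^{B_i}-\theta)+Z^{(2)}.$$
Since $p_u<y_0$, we have $\operatorname{Var}Z^{(2)}\le n^2\theta=o(n^2q^{2k_n})$. It therefore suffices to study $\sum_i(\zeta_i-\mathbb E\zeta_i)$, where $\zeta_i=q^{B_i-k_n}$.

For each fixed $j$,
$$\frac{\mathbb P(B=k_n+j+1)}{\mathbb P(B=k_n+j)}\to\frac{(1-p_u)p}{p_uq}=q^{-u}.$$
Hence $c_n$ is bounded, and along the chosen subsequence $n\mathbb P(\zeta_1=q^j)\to cq^{-uj}$.

By log-concavity of the binomial law, $n\mathbb P(\zeta_1=q^j)\le c_n\varrho_n^j$ for all $j\in\mathbb Z$, where $\varrho_n\to q^{-u}$ is the ratio above at $j=0$. As $1<u<2$, the terms $n\mathbb P(\zeta_1=q^j)\min(q^j,q^{2j})$ have a summable majorant independent of large $n$. For real $v$, dominated convergence gives
$$n\,\mathbb E(e^{iv\zeta_1}-1-iv\zeta_1)\to\sum_jcq^{-uj}(e^{ivq^j}-1-ivq^j).\tag{23}$$
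For every $\eta>0$,
$$\mathbb E\zeta_1\le\mathbb E[\zeta_1;\zeta_1>\eta]+\mathbb E[\zeta_1^2;\zeta_1\le\eta]^{1/2}.$$
Using the same majorant, and letting $n\to\infty$ and then $\eta\to0$, we get $n(\mathbb E\zeta_1)^2\to0$. Consequently $n\log\mathbb Ee^{iv(\zeta_1-\mathbb E\zeta_1)}$ has the limit in (23). This is the characteristic exponent of the stated law. ∎

## References

1. K. Rybarczyk, G. Serafin, *Normal approximation for subgraph counts in random intersection graphs: the case of edges*, arXiv:2503.23110.
2. K. Rybarczyk, G. Serafin, *Normal approximation for subgraph counts in random intersection graphs: the case of cliques*, arXiv:2610.27128.
3. B.-Y. Jing, Y. Liu, S. Wang, W. Zhou, *Optimal normal approximation for symmetric statistics*, arXiv:2610.02724.
4. L. H. Y. Chen, L. Goldstein, Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.
5. Q.-M. Shao, Z.-S. Zhang, *Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs*, Ann. Probab. 47 (2019).
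6. P. Eichelsbacher, B. Rednoß, C. Thäle, G. Zheng, *A simplified second-order Gaussian Poincaré inequality in discrete setting with applications*, arXiv:2108.05216.
7. A. D. Barbour, M. Karoński, A. Ruciński, *A central limit theorem for decomposable random variables with applications to random graphs*, J. Combin. Theory Ser. B 47 (1989).
8. L. H. Y. Chen, Q.-M. Shao, *Normal approximation for nonlinear statistics using a concentration inequality approach*, Bernoulli 13 (2007).
9. P. Hall, A. D. Barbour, *Reversing the Berry–Esseen inequality*, Proc. Amer. Math. Soc. 90 (1984).
10. G. Ben Arous, L. Bogachev, S. Molchanov, *Limit theorems for sums of random exponentials*, Probab. Theory Related Fields 132 (2005).
11. Z. Kabluchko, *Limit laws for sums of independent random products: the lattice case*, arXiv:1003.1657.
12. B.-Y. Jing, Q. Wang, *Edgeworth expansion for U-statistics under minimal conditions*, Ann. Statist. 31 (2003), 1376–1391.
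13. A. D. Barbour, L. Holst, S. Janson, *Poisson Approximation*, Oxford University Press, 1992.
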